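# A short proof of a linear kernel for bounded-state parsimony distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deen, van Iersel, Janssen, Jones, Murakami and Zeh proved that, for every $t\ge 2$, the $t$-state maximum parsimony distance $k$ between two phylogenetic trees has a kernel with $O(k\log k)$ leaves. We give a short elementary proof that also removes the logarithm, answering their main open question. A random two-colouring replaces their case analysis, and a maximal family of short paths replaces their primal–dual algorithm. A separate short argument shows that the TBR distance is at most 32 times the two-state parsimony distance.

## 1. Introduction

### Definitions

A *tree on $X$* is an unrooted tree with leaf set $X$ whose other vertices have degree 3. For $Y\subseteq X$, let $T[Y]$ be the smallest subtree of $T$ containing $Y$. Let $T|Y$ be $T[Y]$ with its degree-2 vertices suppressed. Throughout, $T_1$ and $T_2$ are trees on $X$, and $n=|X|$. "Disjoint" means vertex-disjoint unless stated otherwise.

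Fix a set of $t$ colours (states), where $t\in\{2,3,\dots,\infty\}$. A *character* is a colouring of $X$. The *cost* $c(g)$ of a colouring $g$ of all vertices of a tree is the number of edges whose ends have different colours. The *parsimony score* $\ell_f(T)$ is the least cost of a colouring of $T$ that extends the character $f$. The *$t$-state parsimony distance* is
$$d^t(T_1,T_2)=\max_f\,|\ell_f(T_1)-\ell_f(T_2)|.$$
We abbreviate it to $d^t$. Clearly $d^2\le d^t$. Subdividing an edge or suppressing a degree-2 vertex changes no score, so we allow degree-2 vertices when convenient.

A *cherry* is a pair of leaves with a common neighbour. A *chain* is a sequence of five distinct leaves $x_1,\dots,x_5$ whose neighbours $p_1,\dots,p_5$ form a path in this order, except that $p_1=p_2$ and $p_4=p_5$ are allowed. We use the two standard reduction rules, applied while $n\ge4$:

* **Cherry rule.** If $\{x,y\}$ is a cherry of both trees, restrict both trees to $X\setminus\{y\}$.
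* **Chain rule.** If $x_1,\dots,x_5$ is a chain of both trees, restrict both trees to $X\setminus\{x_3\}$.

A pair of trees is *reduced* if neither rule applies.

### Previous results

Parsimony distance was introduced by Fischer and Kelk [7] and by Moulton and Wu [11]. For $t=\infty$, Kelk, Fischer, Moulton and Wu [9] showed that the two rules preserve the distance. Jones, Kelk and Stougie [8] showed that a reduced pair has fewer than $560(d^\infty+1)$ leaves. They deduced that the tree bisection and reconnection distance satisfies $d_{\rm TBR}\le1120\,d^\infty$.

For finite $t$, the best result, and to our knowledge the only proof, is due to Deen et al. [5]. They showed that the rules preserve $k=d^t$, and that
$$d_{\rm TBR}\le54k(\lg n+1),\qquad\text{where }\lg x=\max(1,\log_2x).$$
From this they obtained their main theorem: a reduced pair with $k\ge1$ has at most $1484\,k(\lg k+11)$ leaves. They asked whether the kernel is in fact linear. Dempsey, van Iersel, Jones and Zeh [6] observed that this would follow if two dual integer programs both had constant integrality gap, and proved this for one of them.

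### New results

**Theorem 1.** *Let $t\in\{2,3,\dots,\infty\}$. The two rules preserve $d^t$, and every reduced pair with $n\ge4$ satisfies*
$$n\le12800\,d^2\le12800\,d^t.$$
*Hence deciding whether $d^t\le k$ has a kernel with $O(k)$ leaves and is fixed-parameter tractable.*

Since $12800k<1484k(\lg k+11)$ for all $k\ge1$, this contains the main theorem of [5], including its explicit bound. Sections 2–5 give the proof. The only outside fact they use is that a tree is determined by its splits.

We keep the leg-disjoint quartets of [5] as the basic tool. The simplifications are as follows.

* In [5], quartets are turned into a character by a two-phase construction with six cases and further subcases, losing a factor of 27. Lemma 3 does this by tossing coins, and loses a factor of 2.
* In [5], the quartets are found by a primal–dual algorithm that loses a factor of order $\log n$. Lemma 4 takes any maximal family of quartets with short legs. Its additive error $n/40$ is absorbed at the end.
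* Lemma 7 proves both rules safe by one cut-and-paste argument, without Fitch's algorithm.

Section 3 reproves two known facts that [5] takes from the literature. Section 6, which is not needed for Theorem 1, improves the constant and strengthens the TBR bounds of both [5] and [8].

**Theorem 2.** *Every pair of trees satisfies $d_{\rm TBR}\le32\,d^2$. Every reduced pair with $n\ge4$ satisfies $n\le640\,d^2$.*

## 2. Packing and hitting conflicts

A *conflict* (an incompatible quartet) consists of two pairs of leaves $\{a,b\}$ and $\{c,d\}$ such that the $a$–$b$ path and the $c$–$d$ path are disjoint in $T_1$ but share an edge in $T_2$. The two paths in $T_1$ are its *legs*. A set of edges of $T_1$ *hits* the conflict if it contains an edge of one of the legs.

**Lemma 3.** *If $q$ conflicts have pairwise edge-disjoint legs, then $q\le2d^2$.*

*Proof.* For each of the conflicts, choose an edge of $T_2$ shared by its two paths. Let $H$ be the set of chosen edges, so $|H|\le q$. Colour each component of $T_2-H$ red or blue by an independent fair coin, and let $f$ be the resulting character.

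In this colouring of $T_2$, only edges of $H$ can have differently coloured ends, and each does so with probability $1/2$. Thus $\mathbb E\,\ell_f(T_2)\le q/2$.

The two ends of each of the $2q$ legs lie in different components of $T_2-H$, so they get different colours with probability $1/2$. When they do, every extension of $f$ to $T_1$ changes colour along that leg. The legs are edge-disjoint, so $\mathbb E\,\ell_f(T_1)\ge q$.

Hence some two-state character $f$ has $\ell_f(T_1)-\ell_f(T_2)\ge q/2$. ∎

The next proof starts with the familiar device of deleting evenly spaced levels, as in Baker [3]. Cutting one tree into small pieces is also the starting point of [8].

**Lemma 4.** *If $n\ge4$, some set of at most $n/40+320\,d^2$ edges of $T_1$ hits every conflict.*

*Proof.* Root $T_1$ at an internal vertex. Divide the $n-3$ edges not incident with a leaf into 40 classes according to their depth modulo 40. Let $E_0$ be a smallest class (possibly empty), so $|E_0|\le n/40$.

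A leaf-to-leaf path that avoids $E_0$ consists of two descending paths, each with one leaf edge and at most 39 other edges. So it has at most 80 edges.

Among the conflicts not hit by $E_0$, take a maximal family with pairwise edge-disjoint legs. By Lemma 3 it has at most $4d^2$ legs, which together have at most $320\,d^2$ edges. Add all these edges to $E_0$. By maximality, the resulting set hits every conflict. ∎

## 3. Hitting sets bound the size of a reduced pair

An *agreement forest* is a partition $X_1,\dots,X_m$ of $X$ such that $T_1|X_j=T_2|X_j$ for every $j$, and the subtrees $T_i[X_1],\dots,T_i[X_m]$ are pairwise disjoint for $i=1,2$.

Lemma 5 is due to van Wersch, Kelk, Linz and Stamoulis [13]. Lemma 6 is the counting bound of Allen and Steel [1], with the constant that [5] derives from Kelk and Linz [10].

**Lemma 5.** *If $E$ hits every conflict, there is an agreement forest with at most $|E|+1$ parts.*

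*Proof.* We first show the following for nonempty $A,B\subseteq X$.

> (∗) If $T_1[A]$ and $T_1[B]$ are disjoint and avoid $E$, then $T_2[A]$ and $T_2[B]$ are disjoint.

Suppose $v$ lies in both $T_2[A]$ and $T_2[B]$. It is not a leaf, since $A\cap B=\emptyset$. So $v$ lies on a path between two leaves $a,b\in A$ and on a path between two leaves $c,d\in B$. Each path uses two of the three edges at $v$, so they share an edge. Then $\{a,b\},\{c,d\}$ is a conflict that $E$ does not hit. This proves (∗).

Let $X_1,\dots,X_m$ be the partition of $X$ given by the components of $T_1-E$, so $m\le|E|+1$. The subtrees $T_1[X_j]$ are pairwise disjoint, and by (∗) so are the subtrees $T_2[X_j]$.

A *split* of a tree is the bipartition of its leaves obtained by deleting an edge. By (∗), every split $\{A,B\}$ of $T_1|X_j$ is a split of $T_2|X_j$. These two trees have equally many splits, and a tree is determined by its splits [12, Theorem 3.1.4]. So they are equal. ∎

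**Lemma 6.** *If a reduced pair with $n\ge4$ has an agreement forest $X_1,\dots,X_m$, then $n\le20(m-1)$.*

*Proof.* We have $m\ge2$, since equal trees have a common cherry. Let $r_j\ge2$ be the number of edges of $T_i$ with exactly one end in $T_i[X_j]$, summed over $i=1,2$.

Contracting each $T_i[X_j]$ in $T_i$ gives a tree with $m$ contracted vertices and some number $u$ of other vertices, all of degree 3. The degrees of the contracted vertices sum to $2(m+u-1)-3u\le2(m-1)$. Hence $\sum_jr_j\le4(m-1)$. It now suffices to show
$$|X_j|\le4(2r_j-3),\tag{1}$$
because summing gives $n\le32(m-1)-12m\le20(m-1)$.

Inequality (1) is clear if $|X_j|\le4$, so assume $|X_j|\ge5$. The trees $T_1[X_j]$ and $T_2[X_j]$ are subdivisions of the same tree, with $r_j$ subdividing vertices in total. Make all $r_j$ subdivisions in one copy of that tree, in any order along each edge, and attach a new leaf to each subdividing vertex. Call the resulting tree $S$ and the set of new leaves $R$. Each $T_i[X_j]$ is recovered from $S$ by removing $R$ and suppressing some neighbours of $R$.

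The tree $S[R]$ is a subdivision of $S|R$, which has $2r_j-3$ edges. The leaves in $X_j$ lie in subtrees of $S$ hanging from the degree-2 vertices of $S[R]$. Each such subtree is a single leaf, since otherwise it would contain a cherry of both $T_1$ and $T_2$.

Suppose five of these leaves hang consecutively along one edge of $S|R$, with neighbours $p_1,\dots,p_5$. Only $p_1$ and $p_5$ can be neighbours of $R$, and suppressing either of them still leaves a chain. So the five leaves form a chain of both $T_1$ and $T_2$, a contradiction. Thus at most four leaves hang along each edge of $S|R$, which proves (1). ∎

## 4. The rules are safe

The next statement was proved in [9] for $t=\infty$ and in [5] for all $t$. Our new character has the same form as in [5], but we read its colours directly from an optimal colouring of one tree.

**Lemma 7.** *If either rule turns $(T_1,T_2)$ into $(T_1',T_2')$, then $d^t(T_1',T_2')=d^t(T_1,T_2)$.*

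*Proof.* **The distance does not increase.** Let $z$ be the deleted leaf, and regard $T_i'$ as $T_i-z$. Take a character $f'$ on $X\setminus\{z\}$ with, say, $\ell_{f'}(T_1')\le\ell_{f'}(T_2')$. Extend it to $f$ by giving $z$ the colour that its neighbour in $T_1$ has in an optimal extension of $f'$ to $T_1'$. Then $\ell_f(T_1)\le\ell_{f'}(T_1')$. Also $\ell_f(T_2)\ge\ell_{f'}(T_2')$, since a colouring of $T_2$ restricts to $T_2'$. So $f$ achieves at least the same difference as $f'$.

**The distance does not decrease.** Define small trees $K$ and $K'$, with distinguished vertices called *ports*, as follows.

* For a cherry $\{x,y\}$ with neighbour $p$, let $K$ be the path $xpy$ and $K'$ the edge $xp$. The port is $p$.
* For a chain, first make $p_1,\dots,p_5$ distinct in both trees: if $p_1=p_2$, subdivide the edge at $x_1$ and call the new vertex $p_1$, and treat $p_5$ likewise. Let $K$ be the path $p_1p_2p_3p_4p_5$ with $x_1,\dots,x_5$ attached. Let $K'$ be the path $p_1p_2p_4p_5$ with $x_1,x_2,x_4,x_5$ attached. The ports are $p_1$ and $p_5$.

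In both cases $K$ is a subtree of each $T_i$, joined to the rest only at ports. Up to degree-2 vertices, $T_i'$ is obtained by replacing $K$ with $K'$.

Swapping the trees if necessary, take $f$ with $\ell_f(T_2)-\ell_f(T_1)=d^t(T_1,T_2)$. Let $g$ be an optimal extension of $f$ to $T_1$. Let $g'$ be the colouring of $T_1'$ that equals $g$ outside $K'$ and gives each vertex of $K'$ the $g$-colour of its nearest port. Let $f'$ be the restriction of $g'$ to the leaves.

Let $h'$ be an optimal extension of $f'$ to $T_2'$. We may assume that $h'=g'$ on $K'$. Indeed, in the cherry case, give $p$ the colour of $x$. In the chain case, give $p_1,p_2$ the common colour of $x_1,x_2$, after which the edge $p_1p_2$ costs nothing; then do the same for $p_4,p_5$. Each vertex whose colour changes saves 1 on its leaf edge and has at most one edge whose cost can rise. So $h'$ remains optimal.

Finally, let $h$ be the colouring of $T_2$ that equals $g$ on $K$ and $h'$ elsewhere. It extends $f$. All four colourings agree on the ports, so
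$$c(h)-c(h')=c(g|_K)-c(g'|_{K'})=c(g)-c(g').$$
Therefore
$$\ell_{f'}(T_2')-\ell_{f'}(T_1')\ \ge\ c(h')-c(g')\ =\ c(h)-c(g)\ \ge\ \ell_f(T_2)-\ell_f(T_1).\qquad∎$$

## 5. Proof of Theorem 1

The rules preserve $d^t$ by Lemma 7. For a reduced pair with $n\ge4$, Lemmas 4, 5 and 6 give
$$n\le20\Bigl(\frac n{40}+320\,d^2\Bigr)=\frac n2+6400\,d^2.$$
Hence $n\le12800\,d^2\le12800\,d^t$.

To obtain the kernel for the question "is $d^t\le k$?", apply the rules until the pair is reduced. This takes polynomial time, since each step is found in polynomial time and deletes a leaf.

If more than $\max(3,12800k)$ leaves remain, the answer is no, and we output a fixed no-instance: two different four-leaf trees with parameter 0. Otherwise we output the reduced pair with parameter $k$. We may cap $t$ at the number of leaves, since no character uses more colours. Trying all characters on the kernel gives a fixed-parameter algorithm. ∎

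## 6. A better constant and the TBR distance

Linear programming duality removes the term $n/40$ from Lemma 4. The tool is the following special case of a theorem of Alon [2], which we prove for completeness. The rounding step has an edge version in [6].

**Lemma 8 (Alon).** *Let $\mathcal F$ be a family of vertex sets in a finite tree, each the union of two paths. If every pairwise disjoint subfamily has at most $\nu$ members, then some set of at most $8\nu$ vertices meets every member of $\mathcal F$.*

*Proof.* By linear programming duality, there are nonnegative weights $x_v$ on the vertices and $y_A$ on the members of $\mathcal F$, with the same total $\lambda$, such that
$$\sum_{v\in A}x_v\ge1\quad\text{for every }A,\qquad\sum_{A\ni v}y_A\le1\quad\text{for every }v.$$
Root the tree.

*We have $\lambda\le4\nu$.* If two paths meet, the top vertex of one lies on the other. Write $A\to B$ if $B$ contains the top vertex of one of the two paths of $A$. Then $A\cap B\ne\emptyset$ implies $A\to B$ or $B\to A$. For each $A$, the members $B$ with $A\to B$ have total weight at most 2. So, with $A$ and $B$ ranging over any fixed subfamily,
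$$\sum_Ay_A\sum_{B:\,A\cap B\ne\emptyset}y_B\ \le\ 2\sum_Ay_A\sum_{B:\,A\to B}y_B\ \le\ 4\sum_Ay_A.$$
If the subfamily has positive weight, it therefore contains some $A$ such that its members meeting $A$, including $A$ itself, have total weight at most 4. Starting from $\mathcal F$, select such an $A$, discard the members meeting it, and repeat until no weight remains. This selects at least $\lambda/4$ pairwise disjoint members.

*At most $2\lambda$ vertices suffice.* Repeatedly choose a deepest vertex whose remaining descendants, itself included, have $x$-weight at least $1/2$. Mark it, and remove it together with its descendants. At most $2\lambda$ vertices are marked. Every component of the tree minus the marked vertices has weight less than $1/2$. Each member of $\mathcal F$ contains a path of weight at least $1/2$, and hence contains a marked vertex. ∎

*Proof of Theorem 2.* Apply Lemma 8 in $T_1$, with one set for each conflict, namely the vertices of its two legs. By Lemma 3 we may take $\nu=2d^2$. We obtain at most $16d^2$ vertices meeting all these sets.

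At each of these vertices choose two incident edges, or the only edge if it is a leaf. Any leg through the vertex uses a chosen edge. So at most $32d^2$ edges hit every conflict, and Lemma 5 gives an agreement forest with at most $32d^2+1$ parts.

Allen and Steel [1] proved that $d_{\rm TBR}$ is the minimum number of parts in an agreement forest, minus one. This gives the first bound. Lemma 6 gives the second. ∎

**Remarks.**

1. Since $d^\infty\le d_{\rm TBR}$ [7], we have $d^2\le d^t\le d^\infty\le d_{\rm TBR}\le32\,d^2$. So two states already determine all these distances up to a constant factor.
2. The proof shows that the least number of edges hitting all conflicts is at most 16 times the largest number of leg-disjoint conflicts. Thus both integer programs considered in [6] have constant integrality gap for two trees, as conjectured there.
3. Berger [4] improved $8\nu$ to $3\nu$ in Lemma 8 by a topological argument. Using his theorem improves the constants in Theorem 2 to 12 and 240.
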